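\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\BH}{\mathsf B}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks[2]
\title[Subpolynomial Bohnenblust--Hille bounds on the cube]{Bohnenblust--Hille inequalities on the Hamming cube with subpolynomial dependence on the degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bohnenblust--Hille inequality, Hamming cube, random restrictions, hypercontractivity, Fourier entropy}
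\begin{document}
\begin{abstract}
We show that a function $f:\{-1,1\}^n\to\mathbb C$ of degree at most $m$,
where $3\le m\le n$, obeys
\[
\Bigl(\sum_{S}|\widehat f(S)|^{2m/(m+1)}\Bigr)^{(m+1)/(2m)}
\le m^{C/\log\log m}(\log n)^C\|f\|_\infty .
\]
No homogeneity is assumed. At the exponent $2m/(m+1-\delta)$, for any fixed
small $\delta>0$, the constant is $m^{o(1)}$ uniformly in the dimension.
Earlier bounds were powers of $m$. As a consequence, a Boolean function of
approximate degree $m$ has Fourier entropy $O(m\log m/\log\log m)$.
\end{abstract}
\maketitle

\section{Introduction and main results}

We work on the cube $Q_n=\{-1,1\}^n$, and norms of functions refer to the
uniform probability measure. Expand $f:Q_n\to\mathbb C$ in Walsh monomials,
\[
f(x)=\sum_{S\subseteq[n]}\widehat f(S)x^S,\qquad x^S=\prod_{i\in S}x_i .
\]
The degree of $f$ is the largest $|S|$ with $\widehat f(S)\ne0$. Put
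\[
\|\widehat f\|_p=\Bigl(\sum_S|\widehat f(S)|^p\Bigr)^{1/p},
\qquad q_m=\frac{2m}{m+1}.
\]
The Bohnenblust--Hille inequality on the cube is the estimate
\begin{equation}\label{eq:BH}
\|\widehat f\|_{q_m}\le\BH_m\|f\|_\infty,\qquad\deg f\le m,
\end{equation}
where $\BH_m$ denotes the best constant valid for all $n$. We are concerned
with the price that such estimates pay for the degree.

The inequality goes back to the work of Bohnenblust and Hille on Dirichlet
series \cite{BH31}. Constants of size $\exp(O(\sqrt{m\log m}))$ were obtained
on the polydisc by Bayart, Pellegrino, and Seoane-Sep\'ulveda \cite{BPS14},
and on the cube by Defant, Masty\l o, and P\'erez \cite{DMP19}. The latter
bound underlies the learning algorithm of Eskenazis and Ivanisvili
\cite{EI22}. Pellegrino and Teixeira \cite{PT26} reached polynomial growth on
the polydisc, and Ivanisvili \cite{Iva26} carried their method to the cube:
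\begin{equation}\label{eq:poly}
\BH_m\le Cm^{27}.
\end{equation}
Slote, Tseng, and Volberg \cite{STV26} obtained the power $2.943$, and
Barbosa, N\'u\~nez-Alarc\'on, Pellegrino, and Raposo \cite{BNPR26} proved
$\BH_m\le Cm^{5/2}(1+\log m)^3$.

These proofs lose a constant factor each time the degree is divided by a
constant, so they produce a power of $m$. We show that one can divide the
degree by a power of $\log m$ and still lose only a constant factor. This
leads to our main theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. If
$3\le m\le n$ and $f:Q_n\to\mathbb C$ has degree at most $m$, then
\begin{equation}\label{eq:main}
\|\widehat f\|_{2m/(m+1)}\le m^{C/\log\log m}(\log n)^C\|f\|_\infty .
\end{equation}
Moreover, for $0<\delta\le1/2$,
\begin{equation}\label{eq:free}
\|\widehat f\|_{2m/(m+1-\delta)}\le m^{C/\log\log m}\,\delta^{-C}\|f\|_\infty .
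\end{equation}
\end{theorem}

Thus the constant at the critical exponent is $m^{o(1)}$ as long as
$n\le\exp(m^{o(1)})$. In all dimensions at once, it is $m^{o(1)}$ at the
exponent $q_m+1/(m\log m)$. For comparison, interpolating a bound
$\BH_m\le m^a$ with Parseval's identity gives $m^{a(1-\delta)}$ in
\eqref{eq:free}. We do not prove $\BH_m=m^{o(1)}$: we have not been able to
remove the factor $(\log n)^C$ at the critical exponent itself.

Both inequalities come from a bound on the weight of the small coefficients.
Write
\[
W_f(t)=\sum_{S:\ |\widehat f(S)|^2\le e^{-t(m+1)}}|\widehat f(S)|^2 .
\]

\begin{theorem}\label{thm:tail}
There is an absolute constant $C$ such that, for $f$ as in
Theorem~\ref{thm:main} with $\|f\|_\infty\le1$ and for all $t\ge2$,
\[
W_f(t)\le m^{C/\log\log m}\,t^C e^{-t}.
\]
\end{theorem}

The proof, given in Section~\ref{sec:proof}, views $|\widehat f(S)|^2$ as the
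law of a random set $S$. It asks how much a random restriction reveals about
the surviving part of $S$. Coordinates that are likely to lie in $S$ do reveal
information, but that information is shared among all the disjoint candidates
for the surviving set. The other coordinates can reveal a lot only if $f$ grows
quickly along a small drift, and we show that a bounded polynomial cannot.
There is an obstacle here that is specific to inhomogeneous functions on the
cube. A restriction lowers the degree only in the $L^2$ sense, and truncating
the high levels destroys the supremum bound. We get around it by truncating a
high \emph{power} of the restricted function.

Several ingredients are adapted from earlier work. The comparisons of
conditional probabilities are pointwise forms of Shearer's lemma
\cite{CGFS86}, and codes for the spectral sample were used by Wan, Wright, and
Wu \cite{WWW14}. Kosov \cite{Kos26} applied $L^2$ degree estimates to powers
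of a polynomial in order to prove Markov--Bernstein inequalities. The last
stage of our proof uses a variant of the two-block argument of
\cite{PT26,Iva26}, and a commutator estimate of the kind used in
\cite{ABKRT21}.

Our application concerns the Fourier entropy
\[
H(f)=\sum_S|\widehat f(S)|^2\log\frac1{|\widehat f(S)|^2}.
\]
A function $F:Q_n\to\{-1,1\}$ has approximate degree at most $m$ if
$\|F-f\|_\infty\le1/3$ for some real $f$ of degree at most $m$.

\begin{corollary}\label{cor:entropy}
Let $m\ge3$. Suppose that $f:Q_n\to[-1,1]$ has degree at most $m$, or that
$f:Q_n\to\{-1,1\}$ has approximate degree at most $m$. Then, with an absolute
constant $C$,
\[
H(f)\le C\,\frac{m\log m}{\log\log m}.
\]
\end{corollary}

Section~\ref{sec:entropy} contains the proof and a comparison with the Fourier
entropy--influence conjecture.

\section{Proof of the main results}\label{sec:proof}

The letters $C,c$ denote positive absolute constants that may change from line
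to line. Functions on a cube are identified with their multilinear extensions.
We write $\partial_i$ for the derivative in $x_i$, and
$\partial_T=\prod_{i\in T}\partial_i$. For any $\rho>0$, the operator $T_\rho$
multiplies $x^S$ by $\rho^{|S|}$. We use hypercontractivity
\cite{Bonami70,Beckner75} in the forms
\[
\|T_{\sqrt{q-1}}\,g\|_2\le\|g\|_q\quad(1<q\le2),\qquad
\|g\|_p\le\|T_{\sqrt{p-1}}\,g\|_2\quad(2\le p<\infty).
\]
The case $p=4$ and Cauchy--Schwarz give, for real $g$ and any event $E$,
\begin{equation}\label{eq:small}
\E[g^2\one_E]\le3^d\,\mathbb P(E)^{1/2}\|g\|_2^2\qquad\text{if }\deg g\le d.
\end{equation}

\subsection{First reductions}

\begin{proof}[Theorem~\ref{thm:tail} implies Theorem~\ref{thm:main}]
Let $\|f\|_\infty\le1$ and $p=2m/(m+1-\delta)$. If
$|\widehat f(S)|^2>e^{-(t+1)(m+1)}$, then
$|\widehat f(S)|^{p-2}\le e^{(t+1)(1-\delta/2)}$. Grouping the coefficients by
size, we find
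\[
\|\widehat f\|_p^p\le e^2+\sum_{t=2}^\infty e^{(t+1)(1-\delta/2)}W_f(t)
\le m^{C/\log\log m}\delta^{-C}.
\]
This is \eqref{eq:free}. There are at most $(n+1)^m$ nonzero coefficients, so
H\"older's inequality gives
$\|\widehat f\|_{q_m}\le(n+1)^{\delta/2}\|\widehat f\|_p$. Choose
$\delta=1/(2\log n)$ to obtain \eqref{eq:main}.
\end{proof}

We turn to Theorem~\ref{thm:tail}. Since
$W_f\le W_{\operatorname{Re}f}+W_{\operatorname{Im}f}$, we may take $f$ real.
We may also assume that
\begin{equation}\label{eq:range}
t\ge C_*\frac{\log m}{\log\log m},\qquad \|f\|_2^2\ge e^{-t},\qquad m\ge t^5,
\end{equation}
where $C_*$ is a large absolute constant, chosen last. If one of the first two
conditions fails, use $W_f(t)\le\|f\|_2^2\le1$. If the third fails, use
$W_f(t)\le e^{-t}\|\widehat f\|_{q_m}^{q_m}$ and \eqref{eq:poly}. In
particular, $t$ is as large as we need, and $\log m\le t^2$.

Fix the parameters
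\[
\tau=t/2,\qquad K=\lfloor\tau^{1/3}\rfloor,\qquad \tau'=(1-1/K)\tau,
\]
and the following nondecreasing $1$-Lipschitz functions on $[0,\infty)$:
\[
\phi_1(\ell)=\min(\ell,tm),\qquad \phi_0=(\phi_1-\tau)_+,\qquad
\phi=\frac1K\phi_1+\Bigl(1-\frac1K\Bigr)\phi_0 .
\]
Note that $\phi\ge\phi_1-\tau'$.

\subsection{Testing and reading coordinates}

Write a function as $g=a+x_ib$, with $a,b$ independent of $x_i$. There are two
ways to observe the coordinate $i$. To \emph{test} it is to replace $g$ by $a$
(outcome ``$i\notin S$'') or by $b$ (outcome ``$i\in S$''). To \emph{read} it
is to replace $g$ by $a\pm b$ (outcome $x_i=\pm1$).

A \emph{record} $\omega$ lists the outcomes of observations of distinct
coordinates of $f$. It leaves a function $f_\omega$ of the other coordinates.
This function does not depend on the order of the observations, and
$|f_\omega|\le1$. Give the record the mass $2^{-r}\|f_\omega\|_2^2$, where $r$
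is the number of coordinates read. These masses are consistent, because
\[
\|g\|_2^2=\|a\|_2^2+\|b\|_2^2=\tfrac12\|a+b\|_2^2+\tfrac12\|a-b\|_2^2 .
\]

A \emph{scheme} is a sequence of observations, each of which may be chosen
using earlier outcomes and auxiliary random variables. Every scheme defines a
measure $\mu$ of total mass $\|f\|_2^2\le1$, in which we include the auxiliary
randomness. The letter $S$ denotes the set of coordinates with outcome
``$i\in S$''. If all coordinates are tested, then $S$ has mass
$\widehat f(S)^2$. If two schemes can be arranged to begin with the same
observations, they give those observations the same law.

Given a record $\omega$ and an unobserved coordinate $i$, a test of $i$ returns
``$i\in S$'' with conditional probability
\[
p_i(\omega)=\|\partial_if_\omega\|_2^2/\|f_\omega\|_2^2 .
\]
We call $\log(1/p_i(\omega))$ the \emph{surprise} of $i$ given $\omega$.

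Suppose that, after $\omega$, the coordinates of a set $A$ are tested in some
order. Let $p_i$ and $\ell_i$ be the probability and the surprise of $i$ given
everything observed before its test. Put $\bar p_i=p_i$ for $i\in S$ and
$\bar p_i=1-p_i$ otherwise. Then $\Pi=\prod_{i\in A}\bar p_i$ is the
conditional probability of the outcome $S\cap A$. Let $r_i\in[0,1]$ be any
numbers that are known before the test of $i$, and define $\bar r_i$ in the
same way.

\begin{lemma}\label{lem:predict}
Each of the variables
\[
\sum_{i\in S\cap A}\log^+\frac{r_i}{p_i}-\sum_{i\in A}r_i,\qquad
\frac12\sum_{i\in A}p_i-|S\cap A|,\qquad
\sum_{i\in A}\Bigl(\log^+\frac{\bar r_i}{\bar p_i}-p_i-r_i\Bigr)
\]
has an exponential with $\mu$-integral at most $\|f\|_2^2$.
\end{lemma}

\begin{proof}
The exponentials are supermartingales. At the test of $i$, they are multiplied
by factors whose conditional means are at most $(1+r_i)e^{-r_i}$,
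$e^{p_i/2}(1-p_i+p_i/e)$, and $(1+|p_i-r_i|)e^{-p_i-r_i}$, respectively. Each
of these is at most $1$.
\end{proof}

For $0<v\le m$, a \emph{$v$-set} is a random subset of $[n]$ that contains
each coordinate independently with probability $v/m$. If $U$ is a $v$-set,
then in every scheme
\begin{equation}\label{eq:degree}
\int\lambda^{|S\cap U|}\,d\mu
\le\E_U\sum_T\lambda^{|T\cap U|}\widehat f(T)^2\le e^{(\lambda-1)v}
\qquad(\lambda\ge1).
\end{equation}
The first inequality follows by induction on the observations. Indeed, the
quantity $\lambda^{|S\cap U|}2^{-r}\sum_T\lambda^{|T\cap U|}\widehat{f_\omega}(T)^2$,
summed over records, is preserved by a test and is not increased by a read.

Fix $s\ge t^5$, and let $\eta$ denote any quantity bounded by
$(tm)^Ce^{-cs}$. A set of measure $\eta$ is called \emph{negligible}. In the
next lemma $v,w\ge s$.

\begin{lemma}\label{lem:compare}
In the situation above, suppose that $A$ is contained in a $v$-set. The
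following statements hold outside a negligible set.
\begin{enumerate}
\item[(a)] $|S\cap A|\le2v$ and $\log(1/\Pi)\le\sum_{i\in S\cap A}\ell_i+Cv$.
\item[(b)] Let $\tilde\ell_i$ be the surprise of $i$ given only a part of what
was observed before its test. Assume that these parts either are the records
preceding the test of $i$ in some other scheme, or all coincide with one initial
record of the present scheme. Then
\[
\sum_{i\in S\cap A}(\ell_i-\tilde\ell_i)_+\le Cv .
\]
\item[(c)] Let $\ell_i'$ be the surprises obtained when a set $R$, determined by
$\omega$ and disjoint from $A$, is read before $A$ is tested. Put
$Y=\|f_{\omega,S\cap A,x_R}\|_2^2/\|f_{\omega,S\cap A}\|_2^2$. Then
\[
\sum_{i\in S\cap A}(\ell_i-\ell_i')_+\le\log Y+Cv .
\]
If $R$ is contained in a $w$-set, then $\log Y\le8w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Markov's inequality, the three variables in Lemma~\ref{lem:predict} are at
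most $s$ outside a negligible set. By \eqref{eq:degree} we may assume that
$|S\cap A|\le2v$, and the second variable then gives $\sum_Ap_i\le Cv$. The
third variable with $r_i=0$ gives $\sum_{A\setminus S}\log(1/\bar p_i)\le Cv$,
which proves (a).

For (b), use the first variable with $r_i=e^{-\tilde\ell_i}$. We need
$\sum_Ar_i\le Cv$. In the first case, this is the bound just proved, applied in
the other scheme. In the second case, $\sum_Ar_i$ is a conditional expectation
of $|S\cap A|$, and we apply Jensen's inequality to \eqref{eq:degree} with
$\lambda=e$.

For (c), the sum in question is at most
\[
\sum_{i\in A}\log^+\frac{\bar p_i'}{\bar p_i}
=\log\frac{\Pi'}{\Pi}+\sum_{i\in A}\log^+\frac{\bar p_i}{\bar p_i'} .
\]
The last sum is at most $Cv$, by the third variable in the scheme that reads
$R$ first. Moreover, $\Pi'/\Pi=Y/Y_0$, where
$Y_0=\|f_{\omega,x_R}\|_2^2/\|f_\omega\|_2^2$. Since $\int Y_0^{-1}d\mu\le1$,
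we may assume that $Y_0\ge e^{-s}$.

Finally, fix $\omega$ and $S\cap A$. The set of $x_R$ with $Y>e^{8w}$ has
uniform measure at most $e^{-8w}$. Split $f_{\omega,S\cap A}$ into its terms of
degree at most $2w$ in $x_R$ and the remaining terms. Apply \eqref{eq:small} to
the first part, coefficient by coefficient in the variables outside $R$.
Summing over records gives
\[
\mu\{Y>e^{8w}\}\le2\cdot9^we^{-4w}+2\mu\{|S\cap R|>2w\},
\]
where the last term refers to the scheme in which $R$ is tested. It is
negligible by \eqref{eq:degree}.
\end{proof}

We write $X\preceq Y$ if $\int(X-Y)_+\,d\mu\le\eta$. This relation is preserved
by conditional expectations, and it implies $X\le Y+1$ outside a negligible
set. Conversely, it holds whenever $X\le Y$ outside a negligible set and
$X-Y\le(tm)^C$ everywhere. The latter bound is automatic below, because
$|S|\le m$ and $\phi_1\le tm$. We may therefore average our inequalities over
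auxiliary randomness.

\subsection{Reduction to two propositions}

For $\psi\in\{\phi,\phi_0,\phi_1\}$, define
\[
\Psi_\psi(A\mid\omega)=\E_{\mathrm{order}}\sum_{i\in S\cap A}\psi(\ell_i),
\]
where $A$ is tested after $\omega$ in a uniformly random order. This is a
function of $\omega$ and $S\cap A$. Let $U$ be a $u$-set, read $U^c$, and test
$U$. We shall follow the quantity
\[
\M_u(y)=\int\Bigl(\frac{\Psi_\phi(U\mid x_{U^c})}{u}-y\Bigr)_+d\mu .
\]
It measures the Fourier weight that the restricted function places on
unpredictable sets.

\begin{proposition}\label{prop:descent}
If $s\ge t^5$, $u=Ks\le m$, and $0\le y\le t$, then
\[
\M_u(y)\le3\,\M_s(y-C)+(tm)^Ce^{-cs}.
\]
\end{proposition}

\begin{proposition}\label{prop:base}
If $t^5\le u\le m$ and $t/4\le y\le t$, then
\[
\M_u(y)\le u^Ce^{-y-\tau'}+(tm)^Ce^{-cu/t^2}.
\]
\end{proposition}

The point of Proposition~\ref{prop:descent} is that the shift $C$ does not
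depend on $K$. Lemma~\ref{lem:compare}(c) alone would give the shift $CK$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Test all coordinates. A set $S$ counted by $W_f(t)$ has
$\Pi=\widehat f(S)^2/\|f\|_2^2\le e^{-tm}$, by \eqref{eq:range}. Hence
Lemma~\ref{lem:compare}(a) and $\phi\ge\phi_1-\tau'$ give
$\Psi_\phi([n])\ge(t-\tau'-C)m$ for all such $S$ outside a negligible set.
Increasing $C$ by $1$, we get
\[
W_f(t)\le\M_m(t-\tau'-C)+(tm)^Ce^{-ct^5}.
\]
Apply Proposition~\ref{prop:descent} until the scale $u$ lies in $[t^5,Kt^5)$.
Since $K\ge(\log m)^{1/8}$, this takes $J\le C\log m/\log\log m$ steps. If
$C_*$ is large, the threshold stays above $t/4$, so
Proposition~\ref{prop:base} applies at the last scale. We obtain
\[
W_f(t)\le3^Jt^Ce^{-t+CJ}+3^J(tm)^Ce^{-ct^3}.
\]
The last term is at most $e^{-t}$, because $\log m\le t^2$.
\end{proof}

It remains to prove the two propositions.

\subsection{Bounded functions under a small drift}

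In this subsection and the next, $u=Ks$ as in Proposition~\ref{prop:descent}.
Note that $\tau s\ge K^2u$. Put
\[
\varepsilon=e^{-\tau/8},\qquad R=e^{\tau/100},\qquad k=\lceil4R^2\rceil,
\qquad\rho^2=1+1/K,
\]
so that $17kR\varepsilon\le1/K$. Call a nonzero real function $g$ on a cube
\emph{admissible} if
\begin{equation}\label{eq:adm}
|g|\le1,\qquad\|T_\rho g\|_2\le e^s\|g\|_2,\qquad
\|T_{\sqrt2}(g^{2k})\|_2^2\le e^{3ku}.
\end{equation}
The last two conditions stand in for the bound $\deg g\le u$.

\begin{lemma}\label{lem:drift}
Let $g$ be admissible, let $j\ge s$, and suppose that $\|g\|_2\ge e^{-\tau j}$.
Generate a random point $x$ one coordinate at a time, in an order that may
depend on the values already generated. Suppose that the conditional mean $v_i$
of $x_i$ always satisfies $|v_i|\le2\varepsilon$, and put
$\mathcal E=\sum_iv_i^2$. Then
\[
\E\bigl[|g(x)|\,e^{-\mathcal E/16}\bigr]\le e^{Cj}\|g\|_2 .
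\]
\end{lemma}

\begin{proof}
We begin with an elementary version of the two-constants theorem. Let
$\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ denote averages over
$z\in[9/10,1]$ and over $z\in[0,R]$. There is $\vartheta=C/\log R<1$ such that
every polynomial $p$ of degree at most $D$ satisfies
\begin{equation}\label{eq:two}
\log|p(0)|\le(1-\vartheta)\langle\log|p|\rangle_1
+\vartheta\langle\log|p|\rangle_2+C\vartheta D .
\end{equation}
By factorization, it suffices to consider $p(z)=z-\zeta$. With $w=1+|\zeta|$,
\[
\log|\zeta|-\frac Cw\le\langle\log|p|\rangle_1\le\log w,\qquad
\langle\log|p|\rangle_2\ge\log\max(R,w)-C .
\]
Therefore
\[
\langle\log|p|\rangle_2-\langle\log|p|\rangle_1+C
\ge1+\log^+\frac Rw\ge\frac{\log R}{w},
\]
and \eqref{eq:two} follows.

Next we build a path that undoes the drift. After generating $x_i$, if
$x_iv_i>0$, mark $i$ with probability $R|v_i|/(1+|v_i|)$. Let $M$ be the set of
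marked coordinates. Given the past, $i$ is marked with probability
$R|v_i|/2\le R\varepsilon$. For $z\in[0,R]$, obtain $x^z$ from $x$ by flipping
each marked coordinate independently with probability $z/R$. Given the past,
$x_i^z$ has mean
\[
\beta_i=(1-z)v_i .
\]

Take $D=8k\tau j$ and write $g^{2k}=F_0+F_1$, where $F_0$ consists of the terms
of degree at most $D$. By \eqref{eq:adm},
\[
\|F_1\|_2^{1/(2k)}\le2^{-2\tau j}e^{3u/4}\le e^{-\tau j}\le\|g\|_2 .
\]
Conditionally on $x$ and $M$, let $P(z)$, $p(z)$, and $r(z)$ be the
expectations of $g(x^z)^{2k}$, $F_0(x^z)$, and $|F_1(x^z)|$. Then $p$ is a
polynomial of degree at most $D$, and
\[
0\le P\le1,\qquad|p-P|\le r,\qquad P(0)=g(x)^{2k}.
\]
Write $\kappa=e^{-\mathcal E/16}$. We claim that
\begin{align}
\E\bigl[\kappa\,r(z)^{1/(2k)}\bigr]&\le\|g\|_2&&(0\le z\le R),\label{eq:outer}\\
\E\bigl[\kappa\,P(z)^{1/(2k)}\bigr]&\le\|T_\rho g\|_2&&(9/10\le z\le1).\label{eq:inner}
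\end{align}

To prove \eqref{eq:outer}, let $L=\prod_i(1+\beta_ix_i^z)$. After the measure is
reweighted by $1/L$, the point $x^z$ is uniform. The $i$th factor of $L$ has
conditional mean $1+\beta_i^2\le e^{R^2v_i^2}$, so $\E[L\kappa^{4k}]\le1$.
Cauchy--Schwarz gives $\E[\kappa^{2k}|F_1(x^z)|]\le\|F_1\|_2$, and Jensen's
inequality gives \eqref{eq:outer}.

To prove \eqref{eq:inner}, let $y=\E[x^z\mid x,M]$. Given $x$ and $M$, the
differences $x_i^z-y_i$ are independent, centered, bounded by $2$, and zero
outside $M$. By convexity in each variable, replacing those in $M$ by
independent signs $\pm2$ can only increase the $L^{2k}$ norm of $g(x^z)$.
Hypercontractivity now yields
\[
P(z)^{1/k}\le\Sigma:=\sum_{T\subseteq M}(8k)^{|T|}\bigl(\partial_Tg(y)\bigr)^2 .
\]
Let $L'=\prod_i(1-\beta_iy_i)$. Given the past, $y_i\in[-1,1]$ has mean
$\beta_i$ and second moment $1-\pi_i$, where $0\le\pi_i\le R\varepsilon$. Thus,
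for real $a,b$,
\begin{align*}
\E\Bigl[(1-\beta_iy_i)\bigl((a+y_ib)^2+8k\one_{i\in M}b^2\bigr)\Bigm|\text{past}\Bigr]
&\le(1-\beta_i^2)a^2+2\beta_i\pi_iab+(1+16kR\varepsilon)b^2\\
&\le a^2+\rho^2b^2 .
\end{align*}
Induction on the number of coordinates gives $\E[L'\Sigma]\le\|T_\rho g\|_2^2$.
Indeed, write $g=a+x_ib$ for the first coordinate $i$. Apply the induction
hypothesis, conditionally on the first step, to $a+y_ib$ and to $b$. Then apply
the last display to each Fourier coefficient. Also, $1/(1-\beta_iy_i)$ has
conditional mean at most $1+3\beta_i^2\le e^{v_i^2/8}$, so
$\E[\kappa^2/L']\le1$. Cauchy--Schwarz proves \eqref{eq:inner}.

Finally, \eqref{eq:two} and Jensen's inequality give
\[
|p(0)|^{1/(2k)}\le e^{C\vartheta D/k}
\bigl\langle|p|^{1/(2k)}\bigr\rangle_1^{1-\vartheta}
\bigl\langle|p|^{1/(2k)}\bigr\rangle_2^{\vartheta}.
\]
Multiply by $\kappa$ and apply H\"older's inequality together with
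\eqref{eq:outer} and \eqref{eq:inner}. We obtain
\[
\E[\kappa|g(x)|]\le\|g\|_2
+e^{C\vartheta\tau j}\bigl(2e^s\|g\|_2\bigr)^{1-\vartheta}2^{\vartheta}.
\]
Since $\vartheta\le C/\tau$ and $\|g\|_2^{-\vartheta}\le e^{\vartheta\tau j}$,
the lemma follows.
\end{proof}

We use this to show that the unpredictable part of the spectrum cannot come
from the points where $g$ is unusually large. Test all coordinates of $g$ in a
uniformly random order, and put
\[
\Delta_g(S)=\E_{\mathrm{order}}\sum_{i\in S}(\tau-\ell_i)_+ .
\]

\begin{lemma}\label{lem:flat}
Let $g$ be admissible and let $j\ge s$. Suppose that $j\ge u$ or
$\|g\|_2\ge e^{-\tau j}$. Then
\[
\sum_{\substack{|S|\le2u\\ \Delta_g(S)\le\tau j}}\widehat g(S)^2
\le\E\bigl[g^2\one_{\{g^2\le e^{Cj}\|g\|_2^2\}}\bigr]+Ce^{-s/2}\|g\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $h$ be the part of the expansion of $g$ that appears on the left. Put
$N=\|g\|_2^2$ and $E=\{g^2>e^{Cj}N\}$. It suffices to prove
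\begin{equation}\label{eq:gh}
\E[|gh|\one_E]\le Ce^{-s/2}N,
\end{equation}
because then
$\|h\|_2^2=\E[gh]\le\frac12\E[g^2\one_{E^c}]+\frac12\|h\|_2^2+Ce^{-s/2}N$.
If $j\ge u$, then \eqref{eq:gh} follows from \eqref{eq:small} applied to $h$,
since $\mathbb P(E)\le e^{-Cj}$. So assume that $\|g\|_2\ge e^{-\tau j}$, and
put $d=\lceil4j\rceil$.

First fix a set $L$ of at most $ue^{\tau/2}$ coordinates. We have
$(\ell-\tau/2)_++(\tau-\ell)_+\ge\tau/2$ for all $\ell$. Hence every $S$ in the
spectrum of $h$ with $|S\cap L|\ge d$ satisfies
\[
\E_{\mathrm{order}}\sum_{i\in S\cap L}(\ell_i-\tau/2)_+\ge\tau j .
\]
Apply Lemma~\ref{lem:predict} to $g$ with $r_i=e^{-\tau/2}\one_{i\in L}$, and
use Jensen's inequality in the order. This gives
\begin{equation}\label{eq:list}
\sum_{|S\cap L|\ge d}\widehat h(S)^2\le e^{u-\tau j}N .
\end{equation}

Now read coordinates of $g$ adaptively. As long as some unread coordinate has
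$p_i\le\varepsilon^2$, read the first such coordinate. For a point $x$, let
$\omega=\omega(x)$ be the final record, and let $g_\omega,h_\omega$ be the
corresponding restrictions. Jensen's inequality gives
\[
\E_x\Bigl[\|g_\omega\|_2^2\,\rho^{2\sum_ip_i(\omega)}\Bigr]
\le\E_x\|T_\rho g_\omega\|_2^2\le\|T_\rho g\|_2^2\le e^{2s}N .
\]
Therefore the set $E_0=\{\sum_ip_i(\omega)>6u\}$ satisfies
$\E[g^2\one_{E_0}]\le e^{-s}N$.

For $x\notin E_0$, let $L(x)$ be the set of unread coordinates, and put
$L(x)=\varnothing$ on $E_0$. Then $|L(x)|\le6u/\varepsilon^2\le ue^{\tau/2}$.
Write $\pi_T=\mathbb P\{T\subseteq L(x)\}$, and let $h_\omega^{\ge d}$ be the
part of $h_\omega$ of degree at least $d$. By \eqref{eq:small},
Cauchy--Schwarz, and \eqref{eq:list},
\begin{align*}
\E_x\bigl[\one_{E_0^c}\|h_\omega^{\ge d}\|_2^2\bigr]
&\le\sum_{|T|=d}\E\bigl[\one_{T\subseteq L(x)}(\partial_Th)^2\bigr]
\le9^u\sum_{|T|=d}\pi_T^{1/2}\|\partial_Th\|_2^2\\
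&\le9^u\Bigl(\sum_S\binom{|S|}d\widehat h(S)^2\Bigr)^{1/2}
\Bigl(\E_x\sum_S\binom{|S\cap L(x)|}d\widehat h(S)^2\Bigr)^{1/2}\\
&\le36^ue^{(u-\tau j)/2}N\le e^{-s}N .
\end{align*}
Let $E_1=\{x\notin E_0:g(x)^2>e^{4d}\|g_\omega\|_2^2\}$. It has relative measure
at most $e^{-4d}$ in each final subcube. Applying \eqref{eq:small} to the
low-degree part of $h_\omega$, we conclude that
$\E[h^2\one_{E_1}]\le Ce^{-s}N$.

It remains to control $Z=\|g_\omega\|_2^2/N$. This is the density of a
probability measure $\nu$. If the current restriction is $a+x_ib$ when $i$ is
read, put $v_i=2\E[ab]/(\|a\|_2^2+\|b\|_2^2)$. Put $v_i=0$ for the unread
coordinates. Then $Z=\prod_i(1+v_ix_i)$ and $|v_i|\le2\varepsilon$, so $\nu$ is
a law of the kind considered in Lemma~\ref{lem:drift}.

Since $\frac12(\sqrt{1+v}+\sqrt{1-v})\le e^{-v^2/8}$, we have
$\E_\nu[Z^{-1/2}e^{\mathcal E/8}]\le1$. The event
$E_2=\{Z^{-1/2}e^{\mathcal E/8}>e^s\}$ depends only on $\omega$, so
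$\E[g^2\one_{E_2}]=N\nu(E_2)\le e^{-s}N$. Finally, let
\[
E_3=\{Z>e^{C'j}\}\setminus(E_0\cup E_1\cup E_2).
\]
On this set, $|g|\le e^{2d}\sqrt{NZ}$ and
$Z^{-1/2}\le e^{-C'j/4}e^{s/2}e^{-\mathcal E/16}$. By Lemma~\ref{lem:drift},
\[
\E[g^2\one_{E_3}]\le e^{2d}\sqrt N\,\E_\nu\bigl[|g|Z^{-1/2}\one_{E_3}\bigr]
\le e^{Cj-C'j/4}N\le e^{-s}N
\]
for a large absolute constant $C'$. Outside $E_0\cup E_1\cup E_2\cup E_3$ we
have $g^2\le e^{4d+C'j}N$. Cauchy--Schwarz on each of the four sets proves
\eqref{eq:gh}.
\end{proof}

\subsection{Dividing the degree by $K$}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
Let $U$ be a $u$-set. Every scheme in this proof begins by reading $U^c$, and
we abbreviate $\Psi_\psi(A\mid x_{U^c})$ to $\Psi_\psi(A)$. Give the
coordinates of $U$ independent uniform times $\theta_i\in[0,1]$, and put
\[
G=\{\theta_i\le1/K\},\qquad A=\{1/K<\theta_i\le2/K\},\qquad B=\{\theta_i>2/K\}.
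\]
Both $G$ and $A$ are $s$-sets.

\smallskip\noindent\emph{Step 1: early and late tests.}
Test all of $U$ in order of time, with surprises $\ell_i$. Choose an
independent uniform $\alpha\in[0,1/K]$. For $i\in U\setminus G$, let $\ell_i^*$
be the surprise of $i$ given only the observations made up to time $\alpha$.
Define the set of \emph{heavy} coordinates and two sets of light ones:
\[
\HH=\{i\in U\setminus G:\ell_i^*\le\tau\},\qquad
A'=A\setminus\HH,\qquad B'=B\setminus\HH .
\]
Let $\E_\theta$ denote the average over the times and $\alpha$, with $U$,
$x_{U^c}$, and $S$ fixed. Put
\[
a_\psi=K\,\E_\theta\sum_{i\in S\cap G}\psi(\ell_i),\qquad
b_\psi=\frac K{K-2}\,\E_\theta\sum_{i\in S\cap B}\psi(\ell_i),\qquad
\Delta=\sum_{i\in S\cap B'}(\tau-\ell_i)_+ .
\]
Then $\E_\theta\Psi_\psi(G)=\E_\theta\Psi_\psi(A)=a_\psi/K$.

For a fixed $i\in S$, the law of $\ell_i^*$ given any value $\theta_i>1/K$
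equals the law of $\ell_i$ given $i\in G$. Consequently,
\begin{equation}\label{eq:exchange}
\E_\theta\sum_{i\in S\cap A}\psi(\ell_i^*)=\frac1Ka_\psi,\qquad
\E_\theta\sum_{i\in S\cap B}\psi(\ell_i^*)=\frac{K-2}Ka_\psi .
\end{equation}
By Lemma~\ref{lem:compare}(b), outside a negligible set,
\begin{equation}\label{eq:static}
\sum_{i\in S\setminus G}(\ell_i-\ell_i^*)_+\le Cu .
\end{equation}
Since $\phi$ has slope $1/K$ on $[0,\tau]$, every $i\in S\setminus G$ satisfies
\[
\phi(\ell_i)+\frac1K\one_{i\notin\HH}(\tau-\ell_i)_+
\le\phi(\ell_i^*)+(\ell_i-\ell_i^*)_+ .
\]
Write $\Psi=\Psi_\phi(U)=\E_\theta\sum_{i\in S}\phi(\ell_i)$. The last three
displays and the Lipschitz property give
\begin{equation}\label{eq:three}
\begin{gathered}
\Psi\preceq\frac2Ka_\phi+\frac{K-2}Kb_\phi+Cu,\\
b_{\phi_1}\preceq a_{\phi_1}+Cu,\qquad
b_\phi+\frac1K\E_\theta\Delta\preceq a_\phi+Cu .
\end{gathered}
\end{equation}
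In particular, $\Psi\preceq a_\phi+Cu$.

\smallskip\noindent\emph{Step 2: a dichotomy.}
Lemma~\ref{lem:compare}(c) gives
$\Psi_\phi(G)\preceq\Psi_\phi(G\mid x_{G^c})+C_0u$. By Jensen's inequality,
\[
\int\bigl(a_\phi/u-C_0K-y\bigr)_+d\mu\le\M_s(y)+\eta .
\]
Let $\Omega=\{a_\phi<\min(\Psi+C_0Ku,\,3tu)\}$. Outside $\Omega$ and a
negligible set, the integrand above is at least $\frac12(\Psi/u-y)_+$. This is
clear if $a_\phi\ge\Psi+C_0Ku$. If $a_\phi\ge3tu$, it follows from
$\Psi\preceq a_\phi+Cu$, $y\le t$, and $K\le t^{1/3}$. Therefore
\begin{equation}\label{eq:easy}
\int_{\Omega^c}(\Psi/u-y)_+\,d\mu\le2\M_s(y)+\eta .
\end{equation}

On $\Omega$, the first relation in \eqref{eq:three} gives
$\Psi\preceq b_\phi+Cu$. The third then gives
$\E_\theta\Delta\preceq CK^2u\le C\tau s$. We also have
$a_{\phi_1}\le a_\phi+\tau|S|\preceq4tu$ there. Let $C_1$ be an absolute
constant, to be chosen in Step 4, and define
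\[
\Gamma=\frac1K\Psi_{\phi_1}(A)
+\frac{1-1/K}{K-2}\sum_{i\in S\cap B'}\phi_0(\ell_i)
-\frac{C_1}\tau\bigl(\Psi_{\phi_1}(G)+\Psi_{\phi_1}(A)+\Delta\bigr).
\]
For $i\in\HH$ we have $\phi_0(\ell_i)\le(\ell_i-\ell_i^*)_+$. So by
\eqref{eq:static}, summing over $B'$ in place of $B$ lowers the sum by at most
$Cu$. It follows that, on $\Omega$,
\[
\E_\theta\Gamma\succeq\frac{b_{\phi_1}}{K^2}
+\Bigl(1-\frac1K\Bigr)\frac{b_{\phi_0}}K-Cs
=\frac{b_\phi}K-Cs\succeq\frac\Psi K-Cs .
\]
Thus
\begin{equation}\label{eq:Gamma}
\int_\Omega(\Psi/u-y)_+\,d\mu\le\int(\E_\theta\Gamma/s-y+C)_+\,d\mu+\eta .
\end{equation}

\smallskip\noindent\emph{Step 3: reading the heavy coordinates.}
Let $V=A'\cup B'$. Consider a second scheme. Test $G$, which determines $\HH$,
and then test $A\cap\HH$. Call the resulting record $\omega_0$. Next read
$B\cap\HH$, obtaining a record $\omega_1$. Finally, test $V$ in order of time.
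For $i\in V$ and $e\in\{0,1\}$, let $\ell_i^e$ be the surprise of $i$ given
$\omega_e$ and the earlier tests in $V$. Let $\Gamma^e$ be $\Gamma$ with
$\ell_i$ replaced by $\ell_i^e$ in both sums over $S\cap B'$.

The variable $\Gamma$ is nondecreasing and $(C/K)$-Lipschitz in each of these
surprises. Lemma~\ref{lem:compare}(b) therefore gives
$\Gamma\preceq\Gamma^0+Cs$ in the first scheme, and
Lemma~\ref{lem:compare}(c) gives $\Gamma^0\preceq\Gamma^1+Cs$ in the second.
This is where the cost $Cu$ of the heavy coordinates is divided by $K$.

In both schemes, the times of the coordinates in $V$ are independent and
uniform on $(1/K,1]$, given all the other data. Let $\E'$ denote the average
over these times. The variable $\E'\Gamma^0$ involves no observation of
$B\cap\HH$, so it has the same law in the two schemes. Repeat the argument
behind \eqref{eq:exchange} and \eqref{eq:static} in the second scheme, with a
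uniform cut time in $(1/K,2/K]$. It yields
\[
\frac1{K-2}\,\E'\sum_{i\in S\cap B'}\phi_0(\ell_i^1)
\preceq\E'\sum_{i\in S\cap A'}\phi_0(\ell_i^1)+Cs
=\E'\Psi_{\phi_0}(A'\mid\omega_1)+Cs .
\]

Let $\zeta$ be the record consisting of $\omega_1$ and the tests of $A'$. Let
$g=f_\zeta$, a function of $x_{B'}$. Define
\begin{align*}
\Theta&=\frac1K\Psi_{\phi_1}(A)+\Bigl(1-\frac1K\Bigr)\Psi_{\phi_0}(A'\mid\omega_1),\\
\Upsilon&=\Theta-\frac{C_1}\tau
\bigl(\Psi_{\phi_1}(G)+\Psi_{\phi_1}(A)+\Delta_g(S\cap B')\bigr).
\end{align*}
We have shown that $\E'\Gamma^1\preceq\E'\Upsilon+Cs$. Use Jensen's inequality
to replace $\E_\theta$ by $\E'$ in \eqref{eq:Gamma}. Then pass from $\Gamma$ to
$\Gamma^0$, $\Gamma^1$, and $\Upsilon$, and use Jensen's inequality again. The
result is
\begin{equation}\label{eq:Upsilon}
\int_\Omega(\Psi/u-y)_+\,d\mu\le\int(\Upsilon/s-y+C)_+\,d\mu+\eta,
\end{equation}
where the right side refers to the second scheme.

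\smallskip\noindent\emph{Step 4: reading the light coordinates.}
We first check that $g$ is admissible outside a negligible set. For
$J\subseteq G\cup A$, let $f_J$ be the coefficient of $x^J$ in $f$, viewed as a
function of the coordinates outside $G\cup A$. Then $|f_J|\le1$,
$\deg f_J\le m$, and $\sum_J\|f_J\|_2^2\le1$. The function $g$ is a restriction
of $f_J$ with $J=S\cap(G\cup A)$. Given $G\cup A$, the set $B$ contains each
remaining coordinate independently, with probability at most $u/m$. Reading
coordinates does not increase the mean of $\|T_\lambda\cdot\|_2^2$ when
$\lambda\ge1$, and it commutes with taking powers. Hence
\begin{align*}
\int\frac{\|T_\rho g\|_2^2}{\|g\|_2^2}\,d\mu
&\le\E\sum_J\sum_T\rho^{2|T\cap B|}\widehat{f_J}(T)^2\le e^s,\\
\int\frac{\|T_{\sqrt2}(g^{2k})\|_2^2}{\|g\|_2^2}\,d\mu
&\le\E\sum_J\sum_T2^{|T\cap B|}\widehat{f_J^{2k}}(T)^2\le e^{2ku}.
\end{align*}
The second line uses $\deg f_J^{2k}\le2km$ and
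$\|f_J^{2k}\|_2\le\|f_J\|_2$. Markov's inequality gives \eqref{eq:adm}.

Next, let $\Pi_G$ and $\Pi_A$ be the conditional probabilities of $S\cap G$ and
$S\cap A$ given $x_{U^c}$. By the definition of $\mu$, we have
$\int\Pi_G\Pi_A\|g\|_2^{-2}\,d\mu\le1$. Together with
Lemma~\ref{lem:compare}(a), this shows that, outside a negligible set,
\begin{equation}\label{eq:norm}
\min\bigl(\log\|g\|_2^{-2},\,tm\bigr)\le\Psi_{\phi_1}(G)+\Psi_{\phi_1}(A)+Cs .
\end{equation}

Fix a real number $z$. The variable $\Theta$ is determined by $\zeta$. When
$\Theta>zs$, put
\[
j=s+(\Theta-zs)/C_1 .
\]
On the event $\Upsilon>zs$, we have $\Theta>zs$ and
\[
\Psi_{\phi_1}(G)+\Psi_{\phi_1}(A)+\Delta_g(S\cap B')\le\tau(j-s).
\]
If $j<u$, then $\tau j<tm$, and \eqref{eq:norm} gives
$\|g\|_2\ge e^{-\tau j}$. So Lemma~\ref{lem:flat} applies in either case.
Summing it over $\zeta$, we get
\begin{equation}\label{eq:switch}
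\mu\{\Upsilon>zs\}\le
\mu\bigl\{\Theta>zs,\ g(x_{B'})^2\le e^{Cj}\|g\|_2^2\bigr\}+\eta .
\end{equation}
The right side refers to a third scheme, in which $B'$ is read after $\zeta$.

Write $\omega_2$ for the record that reads $U^c\cup B$ and nothing else. On the
event on the right of \eqref{eq:switch}, parts (c) and (b) of
Lemma~\ref{lem:compare} give, outside a negligible set,
\[
\Psi_{\phi_0}(A'\mid\omega_1)\le\Psi_{\phi_0}(A'\mid\omega_1,x_{B'})+Cj
\le\Psi_{\phi_0}(A\mid\omega_2)+Cj .
\]
For the second inequality, order $A'$ by restricting the order of $A$, and
recall that $\omega_1$ contains all tests of $A\cap\HH$. Part (c) also gives
$\Psi_{\phi_1}(A)\le\Psi_{\phi_1}(A\mid\omega_2)+Cu$, and this term has weight
$1/K$ in $\Theta$. Altogether,
\[
\Theta\le\Psi_\phi(A\mid\omega_2)+C_2j,
\]
where $C_2$ does not depend on $C_1$. Choose $C_1=C_2$. The last inequality
then reads $\Psi_\phi(A\mid\omega_2)\ge(z-C_1)s$, so
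\[
\mu\{\Upsilon>zs\}\le\mu\{\Psi_\phi(A\mid\omega_2)\ge(z-C_1)s\}+\eta .
\]

The event on the right involves no observation of $G$, so we may now read $G$.
Since $G$ is an $s$-set, Lemma~\ref{lem:compare}(c) gives
$\Psi_\phi(A\mid\omega_2)\preceq\Psi_\phi(A\mid x_{A^c})+Cs$. Integrate over
$y-C\le z\le tm^2$. This bounds the right side of \eqref{eq:Upsilon} by
$\M_s(y-C)+\eta$. Adding \eqref{eq:easy} completes the proof.
\end{proof}

\begin{remark}
Both slopes of $\phi$ are needed. Its slope below $\tau$ is small, so that we
can afford to estimate the surprise of heavy coordinates crudely. It is also
positive, so that if many late coordinates outside $\HH$ become predictable,
the early ones carry a surplus that pays for the direct estimate
\eqref{eq:easy}.
\end{remark}

\subsection{The last scale}

Here a polynomial loss is harmless, provided that it is a power of $u$ and not
of $m$. We start with the first derivatives.

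\begin{lemma}\label{lem:gradient}
For $1<q\le3/2$,
\[
\Bigl\|\sum_i|\partial_if|^q\Bigr\|_2\le\frac{Cm}{q-1}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Nx^S=|S|x^S$, and let $M_f$ be multiplication by $f$ on
$L^2(Q_n)$. The operator-valued trigonometric polynomial
$e^{\mathrm i\theta\mathcal N}M_fe^{-\mathrm i\theta\mathcal N}$ has degree at
most $m$ and norm at most $1$. Bernstein's inequality, applied to its matrix
coefficients, gives $\|[\mathcal N,M_f]\|\le m$.

Let $d_i=x_i\partial_if$, so that $|d_i|\le1$, and let $x^{(i)}$ be $x$ with the
$i$th coordinate flipped. Then
\[
[\mathcal N,M_f]g(x)=\sum_id_i(x)\,g(x^{(i)}).
\]
For $g=e^{-\mathrm i\lambda f/2}$ we have
$g(x^{(i)})=g(x)e^{\mathrm i\lambda d_i}$. Therefore
$\|\sum_id_i\sin(\lambda d_i)\|_2\le m$ for all real $\lambda$. Integrate this
against $\lambda^{-q}\,d\lambda$ over $[c_0,\infty)$, where $c_0$ is a small
absolute constant. The lemma follows, because for $|d|\le1$,
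\[
\int_{c_0}^\infty\frac{d\sin(\lambda d)}{\lambda^q}\,d\lambda
=|d|^q\int_{c_0|d|}^\infty\frac{\sin y}{y^q}\,dy
\ge|d|^q\int_{c_0}^{2\pi}\frac{\sin y}{y^q}\,dy\ge c|d|^q .\qedhere
\]
\end{proof}

Put $\gamma=1-1/t$. A \emph{code} is a family of weights $w(T)\ge0$, indexed by
sets of coordinates, with total at most $1$. For a real function $F$ on a cube
and $a,b\ge1$, define
\[
N_{a,b}(F)=\min_w\sum_{|S|\le b}\widehat F(S)^2
\max_{T\subseteq S}w(T)^{-\gamma/\max(|T|,a)} .
\]
The minimum is over codes, and $0\cdot\infty=0$.

\begin{lemma}\label{lem:code}
If $t^5\le u\le m$ and $U$ is a $u$-set, then
$\E_U\E_{x_{U^c}}N_{u/8,2u}(f_{x_{U^c}})\le u^C$.
\end{lemma}

\begin{proof}
Suppose that $2\le a'\le a/2-2\sqrt b$ and $b'\ge b/2+2\sqrt b$. Let $F'$ be a
random restriction of $F$ that keeps each coordinate with probability $1/2$. We
claim that
\begin{equation}\label{eq:half}
N_{a,b}(F)\le4\cdot9^{b'/a'}\,\E N_{a',b'}(F').
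\end{equation}

Split the coordinates randomly into $U_1$ and $U_2$, and write $S_e=S\cap U_e$
and $T_e=T\cap U_e$. For each value $x$ of the coordinates in $U_2$, let $w_x$
be an optimal code for $N_{a',b'}(F(\cdot,x))$, and put $w_1=\E_xw_x$. Define
$w_2$ symmetrically.

Fix $T_1\subseteq S_1\subseteq U_1$. Put $d_1=\max(|T_1|,a')$ and
$q=2d_1/(d_1+\gamma)$, so that $q-1\ge9^{-1/d_1}$. Let $F_{S_1}(x)$ be the
coefficient of the monomial $S_1$ in $F(\cdot,x)$. Hypercontractivity and
H\"older's inequality give
\begin{align*}
w_1(T_1)^{-\gamma/d_1}\sum_{|S_2|\le b'}\widehat F(S_1\cup S_2)^2
&\le9^{b'/a'}w_1(T_1)^{-\gamma/d_1}\|F_{S_1}\|_q^2\\
&\le9^{b'/a'}\,\E_x\bigl[F_{S_1}(x)^2\,w_x(T_1)^{-\gamma/d_1}\bigr].
\end{align*}
Maximize over $T_1$ and sum over $S_1$:
\begin{equation}\label{eq:row}
\sum_{|S_1|,|S_2|\le b'}\widehat F(S)^2\max_{T_1\subseteq S_1}w_1(T_1)^{-\gamma/d_1}
\le9^{b'/a'}\,\E_xN_{a',b'}(F(\cdot,x)).
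\end{equation}

Let $w(T)$ be the average of $w_1(T_1)w_2(T_2)$ over the splitting. This is a
code. Fix $T\subseteq S$ with $|S|\le b$. Call the splitting good if both $S$
and $T$ are halved to within $2\sqrt b$. By Chebyshev's inequality, this has
probability at least $7/8$. For a good splitting, $|S_1|,|S_2|\le b'$ and
$d_1+d_2\le\max(|T|,a)$. Jensen's inequality, conditionally on a good
splitting, gives
\[
w(T)^{-\gamma/\max(|T|,a)}\le2\,\E\Bigl[\one_{\mathrm{good}}
\bigl(w_1(T_1)^{-\gamma/d_1}+w_2(T_2)^{-\gamma/d_2}\bigr)\Bigr].
\]
Together with \eqref{eq:row} and its symmetric version, this proves
\eqref{eq:half}.

Put $a(v)=v/8-v^{3/4}$ and $b(v)=2v+v^{3/4}$. If $v$ exceeds an absolute
constant, \eqref{eq:half} takes us from $(a(v),b(v))$ to $(a(v/2),b(v/2))$ at
a constant cost. After $O(\log u)$ steps, it remains to estimate
$\E N_{1,b}(F)$. Here $F$ is a random restriction of $f$ to a $v$-set $U'$, and
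$v$ and $b$ are bounded by absolute constants.

Take $q=2/(1+\gamma)$, so that $q-1=1/(2t-1)$. By hypercontractivity,
\[
I_i:=\sum_{S\ni i,\ |S|\le b}\widehat F(S)^2\le(2t)^b\|\partial_iF\|_q^2 .
\]
Let $w_i$ be proportional to $I_i^{q/2}$ with sum $1$, and use the code
$w(T)=e^{-1}\prod_{i\in T}w_i$. The maximum over $T\subseteq S$ in $N_{1,b}$ is
then at most $e+e\sum_{i\in S}w_i^{-\gamma}$. Hence
\[
N_{1,b}(F)\le e+e\Bigl(\sum_iI_i^{q/2}\Bigr)^{2/q}
\le t^C\Bigl(1+\Bigl\|\sum_i|\partial_iF|^q\Bigr\|_2^2\Bigr).
\]
This is also true, trivially, if all $I_i$ vanish. Finally, by
Lemma~\ref{lem:gradient},
\[
\E_{U'}\Bigl\|\sum_{i\in U'}|\partial_if|^q\Bigr\|_2^2
\le\frac{v^2}{m^2}\Bigl\|\sum_i|\partial_if|^q\Bigr\|_2^2
+\frac vm\sum_i\|\partial_if\|_2^2\le Ct^2 .
\]
Since $t\le u$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
For each $U$ and $x_{U^c}$, choose an optimal code $w$ in Lemma~\ref{lem:code},
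and put
\[
N(S)=\max_{T\subseteq S}w(T)^{-\gamma/\max(|T|,u/8)} .
\]
Then $\int N\,d\mu\le u^C$. Test $U$ in a random order and put
$z=u^{-1}\sum_{i\in S}\phi(\ell_i)$. By Jensen's inequality,
$\M_u(y)\le\int(z-y)_+\,d\mu$.

For each $T$, the product $\prod_{i\in T}\one_{i\in S}\,e^{\ell_i}$ has
conditional mean at most $1$. Sum over $T$ with weights $w(T)$ and apply
Markov's inequality. Together with \eqref{eq:degree}, this shows that, outside
a set of measure $2e^{-cu/t^2}$,
\[
|S|\le\Bigl(1+\frac1t\Bigr)u,\qquad
\sum_{i\in T}\ell_i\le\log\frac1{w(T)}+u\quad\text{for all }T\subseteq S .
\]

Suppose that these inequalities hold and that $z>y\ge t/4$. Take
$T=\{i\in S:\ell_i>\tau\}$. Since $\phi(\ell)\le\tau/K+(\ell-\tau)_+$,
\[
\sum_{i\in T}\ell_i\ge\tau|T|+\bigl(zu-\tau|S|/K\bigr),
\]
and the bracket is positive. If $|T|\ge u/8$, the right side divided by $|T|$ is
at least $\tau'+zu/|S|\ge\tau'+\gamma z$. If $|T|<u/8$, the right side divided
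by $u/8$ is at least $8(z-t/K)\ge\tau'+z$. In both cases,
\[
N(S)\ge\exp(\gamma\tau'+\gamma^2z-8)\ge c\,e^{\tau'+y}e^{(z-y)/2},
\]
where we used $y\le t$. Thus $(z-y)_+\le Ce^{-y-\tau'}N(S)$. Integrate this
inequality, and use $z\le tm^2$ on the exceptional set.
\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:tail}.

\begin{remark}
The factor $m^{C/\log\log m}$ counts the applications of
Proposition~\ref{prop:descent}. The factor $(\log n)^C$ has two sources. We
lose $t^C$ at the last scale, and we treat each range of coefficient sizes
separately.
\end{remark}

\section{Application to the Fourier entropy--influence conjecture}\label{sec:entropy}

Friedgut and Kalai \cite{FK96} conjectured that
$H(F)\le C\sum_S|S|\widehat F(S)^2$ for every Boolean function $F$. For
functions of approximate degree $m$, this predicts $H(F)=O(m)$. The general
estimate of Kelman, Kindler, Lifshitz, Minzer, and Safra \cite{KKLMS20} gives
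$O(m\log m)$ in this case. Corollary~\ref{cor:entropy} gains an unbounded
factor over that bound. The passage from polynomials to Boolean functions uses
approximants of increasing accuracy, as in the work of Paraashar and Saurabh
\cite{PS26}.

\begin{proof}[Proof of Corollary~\ref{cor:entropy}]
Write $L(m)=\log m/\log\log m$. By adding dummy coordinates, we may assume that
the dimension exceeds any given degree. If $|f|\le1$ and $\deg f\le m$, then
Theorem~\ref{thm:tail} gives $W_f(t)\le\min(1,e^{CL(m)-t/2})$ for all $t\ge0$.
Therefore
\[
H(f)=(m+1)\int_0^\infty W_f(t)\,dt\le CmL(m).
\]

Now let $F$ be Boolean with approximate degree at most $m$. Compose an
approximant with a univariate amplification polynomial. For each $j\ge1$, this
produces $f_j:Q_n\to[-1,1]$ of degree at most $Cjm$ with
$\|F-f_j\|_\infty\le2^{-j}$. For real $a,b$ and $\epsilon>0$,
\[
a^2\one_{\{a^2\le\epsilon\}}\le4(a-b)^2+4b^2\one_{\{b^2\le4\epsilon\}},
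\]
as one sees by separating the case $|a-b|\le|a|/2$. Apply this to
$a=\widehat F(S)$ and $b=\widehat{f_j}(S)$, and use Theorem~\ref{thm:tail} for
$f_j$ with $t=C(j+L(m))$. We obtain
\[
\sum_{S:\ \widehat F(S)^2\le\exp(-Cj^2mL(m))}\widehat F(S)^2\le C\,2^{-j}.
\]
It follows that $H(F)\le CmL(m)\sum_{j\ge0}(j+1)^22^{-j}$.
\end{proof}

\begin{remark}
Call a polynomial flat if its nonzero coefficients have a common magnitude.
Arunachalam, Chakraborty, Kouck\'y, Saurabh, and de Wolf \cite{ACKSW21}
conjectured that a flat polynomial of degree $m$ that is uniformly within $1/3$
of a Boolean function has $2^{O(m)}$ terms. If such a polynomial $f$ has $N$
terms, then $H(3f/4)\ge\frac14\log N$. Corollary~\ref{cor:entropy} thus gives
$N\le2^{O(m\log m/\log\log m)}$, whereas polynomial Bohnenblust--Hille bounds
give $2^{O(m\log m)}$.
\end{remark}

\end{document}
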